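\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\size}{\mathrm{size}}
\newcommand{\dep}{\mathrm{depth}}

\begin{document}
\title{Optimal Tail Estimates for the Size and Depth\\ of Trapezoidal Search DAGs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Inserting $n$ segments with $k$ crossings in random order yields a Trapezoidal Search DAG of expected size $\O(n+k)$. Gudmundsson and Seybold [SODA 2022] announced an exponential tail for its size and, for $k=0$, logarithmic depth with high probability. The proof of the first claim has been withdrawn, and the proof of the second uses an inequality that does not hold.

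We determine both worst-case tails up to constant factors in the exponent, for every $k$.
i)~The size reaches $T\ge C(n+k)$ with probability $e^{-\Theta(r\log r)}$, where $r=T/(n\,\alpha(1+k/n))$ and $\alpha$ is the inverse Ackermann function.
ii)~The depth reaches $\lambda\ln n$ with probability $n^{-\Theta(\lambda\log\lambda)}$, for $\lambda\ge C$.
The second result proves the depth conjecture of Hemmer, Kleinbort and Halperin [ESA 2012] and extends it to crossing segments. In contrast, we show that searching through the history of a Delaunay triangulation can take $\Omega(\log^2n)$ comparisons, however the successors of each triangle are organized.
\end{abstract}

\section{Introduction}
A Randomized Incremental Construction (RIC) builds a geometric structure by inserting the input objects in uniformly random order. If every face that ever existed is kept, and linked to the faces that replace it, the construction also produces a search structure.

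The standard example is the trapezoidation of $n$ line segments with $k$ crossings~\cite{CS89,Mul90,Sei91}, whose history is called the Trapezoidal Search DAG (TSD). Its expected size is $\O(n+k)$, and with high probability (w.h.p.) every point is located with $\O(\log n)$ comparisons (see~\cite[Chapter~6]{BCKO08}). Here ``w.h.p.\ $\O(f)$'' means that the failure probability is at most $n^{-a}$ for any fixed $a$, with a hidden constant that depends on $a$.

An implementation can monitor two quantities at no extra cost, and rebuild if one becomes too large: the \emph{size}, which is the number of nodes, and the \emph{depth}, which is the length of a longest directed path. The depth bounds the query time, but it is harder to analyze. Since trapezoids are merged, the DAG may have exponentially many paths that no query follows. This paper determines how likely large values of these two quantities are.

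\subsection{Related Work}
For non-crossing segments, 2D Delaunay triangulations and 3D convex hulls, Clarkson, Mehlhorn and Seidel~\cite{CMS93} showed that the history has size $\O(\beta n)$ except with probability $(e/\beta)^\beta/e$. Stronger concentration is known if there are many crossings, through the work of Matou\v{s}ek and Seidel~\cite{MS92}, Mehlhorn, Sharir and Welzl~\cite{MSW93}, and Sen~\cite{Sen19} (see Table~\ref{tab}). These papers also treat running times. Sen further proved that the running time of conflict-graph RIC is not concentrated with high probability.

Hemmer, Kleinbort and Halperin~\cite{HKH12,HKH16} showed that the depth can exceed the longest search path by a factor $\Theta(n/\log n)$. They conjectured that rebuilding whenever the depth exceeds $c\log n$ nevertheless causes only $\O(1)$ expected rebuilds~\cite[Conjecture~1]{HKH12}. Blelloch et al.~\cite{BGSS20} proved logarithmic depth for a dependence graph of Delaunay triangulations in which each node has a bounded number of predecessors. The in-degrees of the TSD are unbounded.

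The closest work is that of Gudmundsson and Seybold~\cite{GS22}. They claimed size $\O(n+k)$ with probability $1-e^{-(n+k)}$; the current arXiv version strikes out the last step of that proof. For $k=0$ they also state that the depth exceeds $\lambda\ln n$ with probability $n^{-\Omega(\lambda)}$. That argument uses the events $X_{i,j}$ that the $i$-th and $j$-th segments bound a common trapezoid after step $j$. Their lemma on rough independence~\cite[Section~4.1]{GS22} implies $\Pr[X_{1,n-1}\wedge X_{n-1,n}]=\O(1/n^2)$. However, if one long segment lies above a row of $n-1$ short ones, both events occur whenever the long segment is inserted in step $n-1$, which has probability $1/n$. To our knowledge, the conjecture therefore had no complete proof.

The same paper claims $\O(\log n)$ search cost in the history of Delaunay triangulations, where Guibas, Knuth and Sharir~\cite{GKS92} had proved $\O(\log^2n)$ and conjectured $\O(\log n)$.

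\begin{table}[t]\centering
\begin{tabular}{|l|c|c|l|}\hline
Source & Size & Failure probability & Condition\\\hline
\cite{CMS93} & $\O(\beta n)$ & $(e/\beta)^\beta/e$ & $k=0$\\
\cite{MS92} & $\O(n+k)$ & $\O(n^{-c})$ & $k\ge Cn\log^{15}n$\\
\cite{MSW93} & $\O(n+k)$ & $e^{-\Omega(\kappa/\log n)}$ & $k\ge n\log n\log\log\log n$\\
\cite{Sen19} & $\O(n+k)$ & $e^{-\Omega(\kappa/\alpha(n))}$ & $k\ge n\log n$\\\hline
Theorem~\ref{thm:size} & $\O(\beta(n+k))$ & $e^{-\Omega(\beta\kappa\log(\beta\kappa)/\alpha(\kappa))}$, tight & none\\\hline
\end{tabular}
\caption{Tail bounds for the TSD size, with $\kappa=1+k/n$ and $\beta\ge2$. The earlier bounds are listed as in~\cite{GS22}.}\label{tab}
\end{table}

\subsection{Contribution}
In Section~\ref{sec:size} we determine the tail of the size, from a constant multiple of its expectation up to a constant fraction of its maximum. For deviations by a constant factor, the exponent improves on~\cite{Sen19} by a factor $\Omega(\log(k/n))$. The matching lower bound shows that the size claims of~\cite{GS22} cannot be repaired: for $k=0$, the best high probability bound is $\Theta(n\log n/\log\log n)$. The main tool is a geometric lemma by which few segments can be much more expensive to insert than their number of crossings.

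In Section~\ref{sec:depth} we prove that the depth reaches $\lambda\ln n$ with probability $n^{-\Omega(\lambda\log\lambda)}$, which is optimal. This is stronger than the bound stated in~\cite{GS22}, and it allows any number of crossings. The proof follows a path forwards and reveals only the information that the path depends on.

In Section~\ref{sec:further} we show that the size bound of~\cite{CMS93} is also tight for Delaunay triangulations and 3D convex hulls, and that the $\O(\log^2n)$ search cost in the Delaunay history cannot be improved.

\section{Recap: Trapezoidal Search DAGs}\label{sec:recap}
Let $S$ be a set of $n\ge2$ segments inside a bounding box, with at most $k\le\binom n2$ crossings, and put $\kappa=1+k/n$. Endpoints and crossings are called \emph{vertices}. We assume general position, obtained as in~\cite{GS22} by a symbolic perturbation: segments meet only in proper crossings, no three share a point, and vertices have distinct $x$-coordinates. We normalize the non-decreasing function $\alpha$ so that $1\le\alpha(x)\le x$ and $\alpha(2x)\le\alpha(x)+1$ for $x\ge1$.

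For $R\subseteq S$, shoot a ray up and a ray down from each vertex of $R$ until it hits a segment of $R$ or the box. The resulting open trapezoids form the trapezoidation $\T(R)$. There are $1+3|R|+3k(R)$ of them, where $k(R)$ counts the crossings in $R$. The \emph{conflict list} $K(\Delta)$ of an open trapezoid $\Delta$ is the set of segments of $S$ that meet it.

The \emph{corridor} of two segments (or horizontal box sides) is the open convex region vertically below the first and above the second. A wall of a face occurs exactly where the corridor of its top and bottom ends, or where another segment enters that corridor. This gives the following description.

\begin{observation}\label{obs}
If a non-empty intersection of a corridor of $R$ with an open vertical slab meets no segment of $R$, then widening the slab as far as this property allows yields a face of $\T(R)$.
\end{observation}

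Let $s_1,\dots,s_n$ be the random order and $S_j=\{s_1,\dots,s_j\}$. Each face $\Delta\in\T(S_{j-1})$ that meets $s_j$ is cut, by $s_j$ and the vertical lines through the ends of $s_j\cap\Delta$, into at most four \emph{pieces}: left, right, above and below. Each piece widens to a face of $\T(S_j)$, a \emph{child} of $\Delta$. In the TSD, the leaf of $\Delta$ becomes a decision tree with at most three inner nodes that leads to the children. Thus a path of length $3m$ from the root contains at least $m$ transitions from a face to a child. Moreover $Z\le\size\le3Z$, where $Z=1+\sum_jD_j$ and $D_j=|\T(S_j)\setminus\T(S_{j-1})|$.

For $s\in R$, let $x(s,R)$ be the number of crossings of $R$ on $s$, and let $v(s,R)$ be the number of rays of $\T(R)$ that end on $s$. Write $x_j=x(s_j,S_j)$ and $v_j=v(s_j,S_j)$. Exactly $2+2x_j+v_j$ new faces have $s_j$ as top or bottom. There is at most one further new face per endpoint of $s_j$, and at most two per crossing. Hence
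\begin{equation}\label{eq:basic}
v_j\le D_j\le4+4x_j+v_j,\qquad \sum_jx_j\le k,\qquad \sum_{s\in R}v(s,R)\le4|R|+2k(R).
\end{equation}

\section{The optimal tail bound for the size}\label{sec:size}
The total of the $x_j$ does not depend on the order, so only steps with $v_j$ much larger than $x_j$ can cause a deviation. We first show that few segments can produce such a step.

We use three facts about lower envelopes of segments, whose complexity is their number of breakpoints.
\begin{itemize}
\item[(E1)] At most $j$ segments with at most $k$ crossings have an envelope of complexity $\O(j\,\alpha(1+k/j))$. This follows from the single-face case of the many-faces bound of Aronov et al.~\cite{AEGS92}.
\item[(E2)] If all right endpoints, or all left endpoints, lie on one vertical line, the complexity is linear. Indeed, the envelope is then a Davenport--Schinzel sequence of order two~\cite{SA95}.
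\item[(E3)] The envelope of the union of $\O(1)$ families, whose envelopes have total complexity $N$, has complexity $\O(N+1)$. Between consecutive breakpoints it is a minimum of $\O(1)$ linear functions.
\end{itemize}

\begin{lemma}\label{lem:zone}
There is a constant $B$ such that for all $M\subseteq R\subseteq S$ with $|R|=j\ge1$,
\[
\sum_{s\in M}v(s,R)\le B\Big(\sum_{s\in M}x(s,R)+j\,\alpha(1+k/j)+|M|^4\Big).
\]
\end{lemma}
\begin{proof}
Assume $M\neq\emptyset$ and let $X=\sum_{s\in M}x(s,R)$. Endpoints and crossings on $M$ emit at most $4j+2X$ rays. By symmetry, it remains to count the crossings of $R\setminus M$ whose downward ray ends on $M$. Such a crossing lies in one of the $q=\O(|M|^2)$ faces $\Delta\in\T(M)$, and it is a breakpoint of the lower envelope of the segments of $R\setminus M$ clipped to $\Delta$. We split these clipped segments into three classes. By (E3), it suffices to bound the envelope complexity of each class, summed over $\Delta$.

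\emph{Segments with an endpoint in $\Delta$.} There are at most $2j$ of these over all faces. Translate the faces so that their $x$-ranges are disjoint. This gives one family with at most $k$ crossings, so (E1) bounds the total by $\O(j\,\alpha(1+k/j))$.

\emph{Other segments that cross the top or bottom of $\Delta$.} There are at most $2X$ of these over all faces. Each has an end that is not on the bottom, and we form two groups according to whether the right end is such an end. If this end is on the top, prolong the segment beyond it to the vertical line through the wall of $\Delta$. The added part lies above $\Delta$ and hides no crossing in $\Delta$. Now (E2) applies to both groups, and the total is $\O(X)$.

\emph{Segments that run from wall to wall.} Their envelope is concave, so each appears on it at most once. Two segments that both appear cross inside $\Delta$. As two segments cross only once, the envelopes of two different faces share at most one segment. If $s$ appears on $d_s$ of these envelopes, we get $\sum_s\binom{d_s}2\le\binom q2$. Since $d\le1+\binom d2$, it follows that $\sum_sd_s\le j+\binom q2=\O(j+|M|^4)$.
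\end{proof}

Define the \emph{excess} $y(s,R)=\max\{0,v(s,R)-Bx(s,R)\}$. For $|R|=j$, call the $\lceil j^{1/4}\rceil$ segments of largest excess \emph{heavy} in $R$, breaking ties in a fixed way, and call the others \emph{light}. Apply Lemma~\ref{lem:zone} to the heavy segments of positive excess, and use $\alpha(1+k/j)\le\alpha(\kappa)+\lceil\log_2(n/j)\rceil$. This gives a number $L=\Theta(n\alpha(\kappa))$, independent of $R$, with
\begin{equation}\label{eq:heavy}
\sum_{s\text{ heavy}}y(s,R)\le L\sqrt{j/n}.
\end{equation}
A light segment therefore has excess at most $Ln^{-1/4}$. Assume for now that $n$ is so large that this is at most $n^{4/5}$. Let $Y$ be the sum of $y(s_j,S_j)$ over the steps in which $s_j$ is heavy in $S_j$, and let $Y'$ be the sum over the other steps. By~\eqref{eq:basic},
\begin{equation}\label{eq:Z}
Z\le1+4n+(4+B)k+Y+Y'.
\end{equation}
As in~\cite{MSW93,CMS93}, we bound exponential moments by revealing the order backwards. Given $s_n,\dots,s_{j+1}$, the set $S_j$ is fixed and $s_j$ is uniform in it.

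\begin{lemma}\label{lem:heavy}
For $u\ge2$ we have $\Pr[Y\ge uL]\le(2e/u)^u$.
\end{lemma}
\begin{proof}
By~\eqref{eq:heavy}, the contribution of step $j$ to $Y/L$ lies in $[0,1]$ and has conditional mean at most $1/\sqrt{jn}$. For $z\ge1$, convexity gives $\E[z^{Y/L}]\le\prod_j\big(1+(z-1)/\sqrt{jn}\big)\le e^{2(z-1)}$. Apply Markov's inequality with $z=u/2$.
\end{proof}

The conditional means of the light steps depend on the random numbers $k(S_j)$. We therefore compare $Y'$ with a second sum whose value is bounded for every order.

\begin{lemma}\label{lem:light}
Let $\ell=n^{9/10}$. For $u\ge0$ we have $\Pr[Y'\ge16(n+k)+u]\le e^{-u/(16\ell)}$.
\end{lemma}
\begin{proof}
Let $w(s,R)=\min\{1+x(s,R),\ell\}$, and call $s$ \emph{saturated} if $w(s,R)=\ell$. We claim that
\begin{equation}\label{eq:compare}
\sum_{s\text{ light}}y(s,R)\le4\sum_{s\in R}w(s,R).
\end{equation}
The left side is at most $n\cdot n^{4/5}=\ell^2$, so the claim holds if at least $\ell$ segments are saturated. Otherwise, assign each crossing of $R$ to one of its two segments, an unsaturated one if possible. Then every $s$ receives at most $w(s,R)-1$ crossings. Thus $\sum_sw(s,R)\ge|R|+k(R)$, and the claim follows from~\eqref{eq:basic}.

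Let $a_j$ be the contribution of step $j$ to $Y'/\ell$, and let $b_j=w(s_j,S_j)/\ell$. Both lie in $[0,1]$, so
\[
e^{a_j/16-b_j}\le(1+a_j/8)(1-b_j/2)\le1+a_j/8-b_j/2.
\]
By~\eqref{eq:compare}, the right side has conditional mean at most $1$. Hence $\E[\exp\sum_j(a_j/16-b_j)]\le1$. Since $\ell\sum_jb_j\le n+k$ for every order, Markov's inequality finishes the proof.
\end{proof}

\begin{theorem}\label{thm:size}
There are constants $C,c>0$ such that the following holds, with $r=T/(n\,\alpha(1+k/n))$.
\begin{enumerate}
\item[(a)] For any $n$ segments with at most $k$ crossings and any $T\ge C(n+k)$, we have $\Pr[\size\ge T]\le r^{-cr}$.
\item[(b)] If $2\le r\le cn$, there are $n$ segments with at most $k$ crossings for which $\Pr[\size\ge T]\ge r^{-Cr}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma~\ref{lem:zone} with $|M|=1$ and~\eqref{eq:basic} show that the size is always $\O(n^2\alpha(\kappa))$. For (a) we may thus assume $r=\O(n)$ and, by increasing $C$, that $n$ is large. If $C$ is large and $\size\ge T$, then~\eqref{eq:Z} gives $Y\ge T/9$ or $Y'\ge16(n+k)+T/9$. By Lemmas~\ref{lem:heavy} and~\ref{lem:light},
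\[
\Pr[\size\ge T]\le\Big(\frac{18eL}T\Big)^{T/(9L)}+\exp\Big(-\frac{r\,n^{1/10}}{144}\Big).
\]
Both terms are $r^{-\Omega(r)}$, because $T/L=\Theta(r)$, $r\ge C$ and $\ln r=\O(\ln n)$.

For (b), let $b=\lceil\kappa/2\rceil$. Wiernik and Sharir~\cite{WS88} construct $b$ segments with $\Omega(b\,\alpha(b))$ vertices on their lower envelope. Place $\lfloor n/(2b)\rfloor$ copies side by side. They have at most $n(b-1)/4\le k$ crossings and $V=\Omega(n\alpha(\kappa))$ envelope vertices. Below them, stack $h=\lceil8T/V\rceil=\O(r)$ long horizontal segments that span all copies. For small $c$ we have $h\le n/2$, and we fill up to $n$ with isolated segments far away. (Sen~\cite{Sen19} uses rare orders of long segments in a similar spirit.)

Generate the order by independent uniform arrival times in $[0,1]$. Each envelope vertex is present at time $1/2$ with probability at least $1/4$. By Markov's inequality for the absent ones, at least $V/8$ are present with probability at least $1/7$. Independently, with probability $2^{-h}/h!$, the long segments arrive after time $1/2$ and from bottom to top. If both events occur, each long segment has $v_j\ge V/8$, so $\size\ge T$. The probability is at least $2^{-h}/(7\,h!)=r^{-\O(r)}$.
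\end{proof}

Taking $r=\Theta(\log n/\log\log n)$, and using $\alpha(\log n/\log\log n)=\Theta(\alpha(n))$, gives the exact high probability bound.

\begin{corollary}
The TSD size is w.h.p.\ $\O\big(k+n\,\alpha(\kappa)\log n/\log\log n\big)$, and this is best possible. In particular, it is w.h.p.\ $\O(n+k)$ for all inputs with at most $k$ crossings if and only if $k=\Omega(n\,\alpha(n)\log n/\log\log n)$.
\end{corollary}

\section{The depth is logarithmic, with an optimal tail}\label{sec:depth}
Give each segment an independent exponential arrival time $\tau_s$ of rate $1$, and insert the segments in order of arrival. Fix a word $\omega\in\{\text{left},\text{right},\text{above},\text{below}\}^m$. The \emph{walk} of $\omega$ starts at time $t_0=0$ in the bounding box $\Delta_0$. Its step $i+1$ takes place at the first arrival time $t_{i+1}$ in $K(\Delta_i)$, and leads to the child $\Delta_{i+1}$ that contains the piece named by $\omega_{i+1}$. The walk stops early if $K(\Delta_i)$ or this piece is empty. If the depth is at least $3m$, then one of the $4^m$ walks completes all its steps.

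The difficulty is that conflict lists need not shrink along a walk, because a widened piece acquires new conflicts. We use two facts instead. Conflicts that the walk has not inspected recently are hard to acquire, since one of them would probably have arrived and blocked the widening. Recently inspected segments form a known set, and few of the arrivals from a known set can hit the walk.

The second fact rests on the next lemma, a simple relative of the Mnets of semialgebraic set systems~\cite{DGJM19}. We derive it from the cutting lemma~\cite{CF90,Mat91}: for any multiset of $N$ lines and any $u\ge1$, the plane can be subdivided into $\O(u^2)$ possibly unbounded triangles whose interiors each meet at most $N/u$ lines.

\begin{lemma}\label{lem:core}
Let $H\subseteq S$ and $0<\eta<1$. One can assign to every open trapezoid $\Delta$ with vertical walls a \emph{core} $F(\Delta)\subseteq K(\Delta)\cap H$ such that $|(K(\Delta)\cap H)\setminus F(\Delta)|\le\eta|H|$, using only $\O(\eta^{-12})$ distinct cores.
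\end{lemma}
\begin{proof}
A segment $s$ misses $\Delta$ if and only if the line through $s$, or the line through a side of $\Delta$, weakly separates them. Associate six points with $\Delta$: its four corners and the duals of its top and bottom lines. Associate five lines with $s$: its supporting line, the vertical lines through its endpoints, and the duals of its endpoints. The positions of these points relative to these lines determine whether $s$ meets $\Delta$.

Apply the cutting lemma to the $5|H|$ lines with $u=30/\eta$, and call the open triangles, their open edges and their corners \emph{cells}. On each cell, the position relative to a line is constant for all but $\eta|H|/6$ of the lines. Assign to every point of the plane one cell containing it, and let the \emph{type} of $\Delta$ be the tuple of cells of its six points. There are $\O(\eta^{-12})$ types. Let $F(\Delta)$ consist of the segments of $H$ that meet every trapezoid of the type of $\Delta$. Any other segment of $K(\Delta)\cap H$ owns an exceptional line of one of the six cells.
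\end{proof}

For the first fact, we reveal the arrival times gradually. Each segment has an \emph{exposure} $e_s$, initially $0$. It is either \emph{found}, and we know $\tau_s=e_s$, or \emph{pending}, and we know only $\tau_s>e_s$. To \emph{raise} a pending segment to $t$ means to set $e_s=\min\{\tau_s,t\}$; it becomes found if $\tau_s\le t$. Given everything revealed so far, the values $\tau_s-e_s$ of the pending segments are independent exponentials of rate $1$.

We maintain the following invariant: after step $i$, all exposures are at most $t_i$, and every $s\in K(\Delta_i)$ is pending with $e_s=t_i$. Step $i+1$ consists of one wait and two scans.
\begin{itemize}
\item \emph{Wait.} Raise all segments of $K(\Delta_i)$ at the same speed until one is found. This reveals $t_{i+1}$ and the piece. The waiting time is exponential of rate $|K(\Delta_i)|$. The found segment is uniform in $K(\Delta_i)$ and independent of the waiting time.
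\item \emph{Scan.} List the segments of $S$ that meet the corridor of the piece to the right of the piece, ordered by the $x$-coordinate at which they first do so. Go through the list, raising each pending segment to $t_{i+1}$, and stop at the first segment that is or becomes found. Then do the same to the left.
\end{itemize}
By Observation~\ref{obs}, the two scans determine $\Delta_{i+1}$. A segment of $K(\Delta_{i+1})$ either meets the piece or was passed by a scan, so the invariant is preserved.

\begin{lemma}\label{lem:exposure}
The total exposure $W=\sum_se_s$ at the end of the walk satisfies $\E[e^{W/2}]\le8^m$.
\end{lemma}
\begin{proof}
Given the past, a wait or a scan raises exposures in a predetermined way, and it ends no later than its first find. It thus adds more than $x$ to the total with conditional probability at most $e^{-x}$. An exponential variable $X$ of rate $1$ has $\E[e^{X/2}]=2$, and there are at most $3m$ operations.
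\end{proof}

\subsection{How fast can a walk be?}
Let $A$ be a sufficiently large integer, let $b=A^{25}$, and suppose $m=pb$. Split the walk into $p$ \emph{blocks} of $b$ steps. The block with steps $i+1,\dots,i+b$ starts at time $t=t_i$ and has \emph{duration} $t_{i+b}-t_i$. Its \emph{cost} is the amount that it adds to the total exposure. Its \emph{hot set} $H$ consists of the segments that are pending with $e_s\ge t/2$ after step $i$. Note that $H\supseteq K(\Delta_i)$ is non-empty unless the walk has ended. The block is \emph{fast} if $t>0$ and it is completed with cost at most $8Ab$ and duration at most
\[
\delta=\min\Big\{\frac t{A^2},\ \frac{32Ab}{|H|}\Big\}.
\]

\begin{lemma}\label{lem:fast}
Given everything revealed before it starts, a block is fast with probability at most $A^{-b/4}$.
\end{lemma}
\begin{proof}
The conditioning fixes $t$ and $H$. Apply Lemma~\ref{lem:core} to $H$ with $\eta=A^{-2}$. There are $\O(A^{24})\le b/2$ cores. Call step $j+1$ \emph{stray} if the segment found by its wait is not in $F(\Delta_j)$. If the step is not stray, then $F(\Delta_j)$ contains an arrived segment from then on, so it is not the core of any later face of the walk. Hence a completed block has at least $b/2$ stray steps.

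Suppose that the cost of the block is still at most $8Ab$ when the walk is in $\Delta_j$. Each segment of $K(\Delta_j)\setminus H$ has been raised within the block from below $t/2$ to $t_j\ge t$. Therefore
\[
g':=|K(\Delta_j)\setminus F(\Delta_j)|\le\nu:=\frac{|H|}{A^2}+\frac{16Ab}t,
\qquad\text{where}\quad \nu\delta\le\frac{48b}A.
\]
Let $g=|K(\Delta_j)|>0$ and let $I$ indicate that step $j+1$ is stray. Given the past,
\[
\E\Big[A^I\,e^{-(A-1)\nu(t_{j+1}-t_j)}\Big]=\frac{g+(A-1)g'}g\cdot\frac g{g+(A-1)\nu}\le1.
\]
Multiply the random variables in brackets over those waits of the block that begin while its cost is at most $8Ab$. The product has mean at most $1$. If the block is fast, the product is at least $A^{b/2}e^{-48b}\ge A^{b/4}$, and Markov's inequality applies.
\end{proof}

\begin{lemma}\label{lem:walk}
If $p\ge32A^2\ln n$, the walk completes $m=pb$ steps with probability at most $3\cdot2^mA^{-m/8}$.
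\end{lemma}
\begin{proof}
By Lemma~\ref{lem:exposure}, $\Pr[W>Am]\le8^me^{-Am/2}\le A^{-m}$. Each segment arrives outside the window $J=[1/n,n]$ with probability at most $2/n$. By the Chernoff bound, at least $m/16$ do so with probability at most $(32e/m)^{m/16}\le A^{-m}$, since $m\ge A^{27}$.

Suppose that neither event occurs and that the walk is completed. A block that is not fast belongs to one of four classes, each of which has at most $p/8$ members.
\begin{enumerate}
\item Its cost exceeds $8Ab$. There are at most $W/(8Ab)\le p/8$ such blocks.
\item Its time span is not contained in $J$. All but two such blocks have $b$ arrivals outside $J$, so there are at most $p/16+2\le p/8$.
\item Its time span lies in $J$ and its duration exceeds $t/A^2$. It multiplies the time by at least $1+A^{-2}$, so there are at most $2\ln n/\ln(1+A^{-2})\le4A^2\ln n\le p/8$ such blocks.
\item Its duration exceeds $\delta$, and $\delta=32Ab/|H|$. The intervals $[t,t+\delta)$ of these blocks are disjoint. For $s\in H$, the interval lies in $[0,2t]\subseteq[0,4e_s]$, where $e_s$ is the final exposure. Summing lengths over all pairs of a block and one of its hot segments gives $\sum|H|\delta\le4W$. So there are at most $4W/(32Ab)\le p/8$ such blocks.
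\end{enumerate}
Thus at least $p/2$ blocks are fast. By Lemma~\ref{lem:fast} and a union bound over the sets of blocks, the event that $p/2$ blocks are fast has probability at most $2^pA^{-m/8}$. Adding the three probabilities gives the lemma.
\end{proof}

\begin{theorem}\label{thm:depth}
There are constants $C,c>0$ such that the following holds for all $\lambda\ge C$.
\begin{enumerate}
\item[(a)] For any $n$ segments, crossing or not, $\Pr[\dep\ge\lambda\ln n]\le n^{-c\lambda\ln\lambda}$. In particular, the expected depth is $\O(\log n)$.
\item[(b)] If $\lambda\ln n\le n$, there are $n$ non-crossing segments with $\Pr[\dep\ge\lambda\ln n]\ge n^{-C\lambda\ln\lambda}$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (a), let $A=\lfloor\lambda^{1/28}\rfloor$, $p=\lfloor\lambda\ln n/(3b)\rfloor$ and $m=pb$. For large $\lambda$ we have $p\ge32A^2\ln n$ and $\frac16\lambda\ln n\le m\le\frac13\lambda\ln n$. Lemma~\ref{lem:walk} and a union bound over the $4^m$ words give
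\[
\Pr[\dep\ge3m]\le3\cdot8^mA^{-m/8}\le A^{-m/10}=n^{-\Omega(\lambda\ln\lambda)}.
\]

For (b), stack $n$ horizontal segments above a point $q$, and let $m=\lceil\lambda\ln n\rceil\le n$. The face containing $q$ changes at every \emph{record}, that is, whenever the new segment is the lowest so far. Step $j$ is a record with probability $1/j$, independently of the other steps. If $\lambda\ge\ln n$, the first $m$ steps are records with probability $1/m!\ge(\lambda^2+1)^{-m}$. Otherwise let $a_1=1$ and $a_{i+1}=\lceil(1+\frac1{2\lambda})a_i\rceil$. Then $a_{i+1}+2\lambda\le(1+\frac1{2\lambda})(a_i+2\lambda)$, so $a_m\le(1+2\lambda)\sqrt n\le n$. Each range $(a_i,a_{i+1}]$ contains a record with probability $1-a_i/a_{i+1}\ge1/(2\lambda+1)$. In both cases there are $m$ records with probability $\lambda^{-\O(m)}$.
\end{proof}

The conjecture in~\cite{HKH12} concerns interior-disjoint $x$-monotone curves. Shortening the curves slightly makes them disjoint and can only add face transitions. As in~\cite{HKH16}, their above--below relation extends to a total order. Replacing each curve by a horizontal segment with the same $x$-range, at the height given by its rank, leaves the DAG unchanged. So Theorem~\ref{thm:depth} applies. A run that is aborted as soon as its depth exceeds $\O(\log n)$ or its size exceeds $\O(n)$ takes $\O(n\log n)$ time, which gives the conjecture.

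\begin{corollary}
For $n$ interior-disjoint $x$-monotone curves and a large constant $C$, rebuilding whenever the depth exceeds $C\ln n$ or the size exceeds $Cn$ takes $\O(1)$ expected rebuilds and $\O(n\log n)$ expected time.
\end{corollary}

\section{Further Results: Delaunay Triangulations and Convex Hulls}\label{sec:further}
We use the familiar bad input for incremental construction, with sites on two perpendicular lines. There are \emph{base sites} $(p,0)$ with $0<p\le1$, and \emph{hubs} $(0,h)$ with $h>1$. In any subset, let $(0,h)$ be the lowest hub and let $(p,0),(p',0)$ be consecutive base sites. The circle through these three has center
\begin{equation}\label{eq:center}
\Big(\frac{p+p'}2,\ \frac{h^2+pp'}{2h}\Big)
\end{equation}
and meets the $y$-axis again at height $pp'/h<1$. All other sites of the subset lie strictly outside, so the three form a Delaunay triangle. This persists under a small perturbation into general position.

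\subsection{Tight Space Bounds}
\begin{corollary}
For 2D Delaunay triangulations and 3D convex hulls, the worst-case probability that the history contains at least $\beta n$ triangles is $e^{-\Theta(\beta\log\beta)}$, for $C\le\beta\le cn$ and suitable constants $C,c>0$.
\end{corollary}
\begin{proof}
The upper bound is from~\cite{CMS93}. For the lower bound, take $g=\lceil8\beta\rceil\le n/2$ hubs and $n-g$ base sites, with uniform arrival times in $[0,1]$. With probability at least $2^{-g-1}/g!$, at least half of the base sites arrive before time $1/2$, and the hubs arrive afterwards from top to bottom. Each hub then creates at least $n/4-1\ge n/8$ triangles. Lifting the sites to the paraboloid turns these into facets of convex hulls.
\end{proof}

\subsection{A Lower Bound for Point Location}
Consider the successive Delaunay triangulations of the RIC, or the successive Voronoi diagrams with every cell triangulated radially from its site. A \emph{history search} for a point $q$ visits, in order, all faces that have contained $q$. Each destroyed face has a binary decision tree that finds the next face. The trees may use arbitrary tests and space, and may depend on the input and on the entire order. The radial search of Guibas et al., in the form described in~\cite[Section~5.2]{GS22}, is a history search, and so is the search through the recorded flips.

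\begin{theorem}\label{thm:del}
There are sets of $n$ sites and a fixed square $Q$ with the following property, for either kind of subdivision. With probability $1-o(1)$, every history search makes $\Omega(\log^2n)$ tests for all but an $o(1)$ fraction of the points of $Q$.
\end{theorem}
\begin{proof}
Let $g=\lceil n^{0.1}\rceil$, $w=n^{-0.8}$ and $Q=[0.1,0.11]\times[0.79,0.8]$. Take $\lfloor n/2\rfloor$ base sites spread evenly over $(0,1]$, and hubs at heights $1+i/(10g)$ for $i=1,\dots,\lceil n/2\rceil$. With uniform arrival times in $[0,1]$, the following hold with probability $1-o(1)$.
\begin{itemize}
\item None of the $g$ lowest hubs arrives before time $n^{-0.15}$, by a union bound.
\item By that time the base sites leave no gap longer than $w$ in $[0,1]$, since an interval of length $w/2$ is empty with probability $\exp(-\Omega(n^{0.05}))$.
\item The lowest present hub changes at least $\frac12\ln g$ times from one of the $g$ lowest hubs to another. This follows from Chebyshev's inequality for the number of records.
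\end{itemize}

Consider one such change, from height $h$ to $h'$, both in $(1,1.1]$. We claim that just before and just after it, $Q$ is covered by at most $n$ faces that have the lowest hub as a corner of angle $\O(w)$. For the Delaunay triangulation this holds because rays from that hub through $Q$ hit the $x$-axis in $[0.3,0.6]$. For the Voronoi diagram, the hub is the nearest site of every point of $Q$. The vertices~\eqref{eq:center} of its cell lie at distance at least $1/2$ from it. They advance in steps of length $\O(w)$ from near $(0,h/2)$ to near $(1,(h^2+1)/(2h))$, so their radial triangles cover all directions towards $Q$.

The map $(x,y)\mapsto\big((h-y)/x,\,(h'-y)/x\big)$ is injective on $Q$, and its Jacobian has absolute value $|h-h'|/x^3\ge1/(10g)$. It sends the intersection of $Q$, an old face and a new face into a square of side $\O(w)$. Such an intersection therefore has area $\O(gw^2)=\O(n^{-1.5})$.

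All old faces that meet $Q$ are destroyed by the change. Each of their trees has at most $n^{0.2}$ leaves of depth at most $0.2\log_2n$. Hence the points of $Q$ that pass this change with at most $0.2\log_2n$ tests have area $\O(n\cdot n^{0.2}\cdot n^{-1.5})=\O(n^{-0.3})$. Over the at most $g$ changes, this sums to $\O(n^{-0.2})$. Every other point of $Q$ needs $\Omega(\log n)$ tests at each of $\Omega(\log n)$ changes.
\end{proof}

Thus the $\O(\log^2n)$ bound for the radial search is tight, and the logarithmic bound claimed for it in~\cite[Section~5.2]{GS22} is false.

\subsection*{Conclusion and Future Work}
The worst-case upper tails of the size and the depth of the TSD are now known up to constant factors in the exponent, for any number of crossings. The depth is logarithmic with high probability. The size is concentrated in this sense, for all inputs, exactly when there are $\Omega(n\,\alpha(n)\log n/\log\log n)$ crossings.

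The constants in Theorem~\ref{thm:depth} are very large and were not optimized. In the experiments of~\cite{HKH12}, the depth stays close to the length of the longest search path, and it would be useful to prove a bound of that quality. We have also not addressed the tail of the running time for crossing segments, or the cost of extreme point search in the history of 3D convex hulls.

\end{document}
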